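# Arbitrarily large exotic families of Mazur manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayden, Mark and Piccirillo constructed pairs of Mazur manifolds that are homeomorphic but not diffeomorphic. For every $n$ we construct $n$ Mazur manifolds that are homeomorphic and pairwise non-diffeomorphic. They belong to an infinite exotic family of contractible Stein fillings of a single hyperbolic contact 3-manifold. The main tool converts finitely many relatively exotic 4-manifolds into absolutely exotic ones without increasing their numbers of handles.

## 1. Introduction

A *Mazur manifold* is a contractible 4-manifold obtained by attaching one 2-handle to $S^1\times B^3$. A family of smooth manifolds is *exotic* if its members are homeomorphic and pairwise non-diffeomorphic.

### Previous results

*Mazur manifolds.* Hayden, Mark and Piccirillo [HMP] proved that there are infinitely many exotic **pairs** of Mazur manifolds. They also gave Stein pairs and pairs with hyperbolic boundary. Further pairs come from Hayden–Piccirillo [HP], Nahm [Nah] and Hom–Wan [HW]. To my knowledge, no exotic family of three Mazur manifolds was known. Correspondingly, [HMP] and Kim–Park [KP] found homology spheres containing two inequivalent knots with $S^1\times S^2$ surgeries.

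*Contractible manifolds.* Gompf [Go] obtained an infinite exotic family of compact contractible 4-manifolds by applying a construction of Akbulut and Ruberman [AR] to his infinite order cork; see also [AAPY]. That construction gives toroidal boundaries and does not control the number of handles.

*Stein fillings.* Infinite exotic families of Stein fillings of a fixed contact 3-manifold were found in [AEMS]. Their second Betti number was lowered to $2$ by Akbulut–Yasui [AYa] and to $1$ by Nakamura [Nak]. Ozbagci [Oz] found contact manifolds with infinitely many non-homeomorphic rational homology ball Stein fillings. For contractible Stein manifolds, exotic pairs were known [AYi, HMP]. Teng [Te] proved that Gompf's cork is Stein, and asked whether its twist is a contactomorphism.

### New results

**Theorem A.** *For every $n\ge1$ there are a contact integral homology sphere $(Y,\xi)$ and compact contractible 4-manifolds $W_k$, $k\in\mathbb Z$, with boundary $Y$, such that:*

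1. *The $W_k$ are all homeomorphic. No two are diffeomorphic, with either orientation.*
2. *$W_1,\dots,W_n$ are Mazur manifolds. Every $W_k$ is built from one 0-handle, two 1-handles and two 2-handles.*
3. *Every $W_k$ is a Stein filling of $(Y,\xi)$.*
4. *$Y$ is hyperbolic, and every self-diffeomorphism of $Y$ is isotopic to the identity.*

*For each $n$, infinitely many different manifolds $Y$ occur.*

Thus the pairs of [HMP] can be replaced by families of any finite size, and a Mazur manifold can have infinitely many smooth structures. Part 3 lowers Nakamura's $b_2=1$ to the contractible case.

**Corollary B.** *For every $n$ there are infinitely many hyperbolic integral homology spheres, each containing $n$ knots that have $S^1\times S^2$ surgeries and are pairwise inequivalent under diffeomorphisms.*

A *filling* of a closed oriented 3-manifold $Y$ is a compact connected oriented 4-manifold $X$ with an identification $\partial X=Y$. Two fillings are *diffeomorphic rel boundary* if some diffeomorphism between them is the identity on $Y$. A hyperbolic manifold is *asymmetric* if its full isometry group is trivial. Our main tool is the following handle-preserving version of the Akbulut–Ruberman theorem.

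**Theorem C.** *Let $X_1,\dots,X_n$ be fillings of a closed connected oriented 3-manifold $Y$, where $X_i$ is obtained from a 4-manifold $Z_i$ by attaching one 2-handle. There is a knot $y\subset Y\#(S^1\times S^2)$ with the following property. Let $V$ be the cobordism from $Y$ to a manifold $Y'$ that consists of one 1-handle and one 2-handle attached along $y$. Then, for all but finitely many framings of $y$:*

1. *The inclusion $Y\to V$ is a homotopy equivalence, and $Y'$ is hyperbolic and asymmetric.*
2. *For any two fillings $X,X'$ of $Y$, the manifolds $X\cup V$ and $X'\cup V$ are diffeomorphic if and only if $X$ and $X'$ are diffeomorphic rel boundary.*
3. *For each $i$, the manifold $X_i\cup V$ is again obtained from $Z_i$ by attaching one 2-handle.*

*Any infinite set of framings gives infinitely many different manifolds $Y'$.*

We apply this to Gompf's cork. Let $\Omega$ be the exterior of the figure-eight knot. Let $C$ be obtained from $[-1,1]\times\Omega$ by attaching a $(-1)$-framed 2-handle along a meridian in $\{1\}\times\Omega$. Let $f\colon\partial C\to\partial C$ be the torus twist, supported in $[-1,1]\times\partial\Omega$, that rotates once in the longitudinal direction. In Gompf's notation $C=C(1,1;-1)$.

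**Proposition D.** *The manifold $C$ has a Weinstein structure for which $f$ is isotopic to a contactomorphism of the boundary.*

This answers Teng's question for $C(1,1;-1)$ with a suitable Stein structure. We do not compare that structure with Teng's.

The manifold $Y$ in Theorem A depends on $n$. I do not prove that there is an infinite exotic family consisting entirely of Mazur manifolds.

### Method

Attaching an invertible cobordism to destroy boundary symmetries is the idea of [AR]. The new point is to choose the cobordism so that its two handles cancel as soon as the 2-handle of any one $X_i$ is removed. We do this by twisting $S^1\times\mathrm{pt}$ along an iterated commutator of its meridian and the $n$ belt circles.

Brunnian constructions in this spirit appear in Kawauchi's almost identical imitations [Ka]. The hyperbolicity argument follows Myers' gluing method [My], and short geodesics are used to control isometries as in [Ko, DHL].

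## 2. Conventions and quoted results

Manifolds are smooth and oriented, $I=[0,1]$, and $N(\cdot)$ denotes a closed tubular neighbourhood. Surgery on a framed knot $\gamma\subset M$ is written $M(\gamma)$. A compact 3-manifold is *hyperbolic* if its interior has a complete hyperbolic metric of finite volume. Besides standard 3-manifold topology and Bass–Serre theory, we use the following results.

**(T1) Myers** [My, Theorem 1.1]. Let $R$ be a compact connected 3-manifold with no sphere boundary components. Any nonempty finite family of disjoint proper arcs in $R$ is homotopic rel endpoints to a family whose exterior $Q$ has these properties: $Q$ is irreducible, $\partial Q$ is incompressible, and every properly embedded incompressible annulus or torus in $Q$ is boundary parallel.

**(T2) Hyperbolization** [Th2]. Let $E$ be compact and irreducible, with boundary a nonempty union of tori. If $E$ is not Seifert fibred and every incompressible torus in $E$ is boundary parallel, then $E$ is hyperbolic.

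**(T3) Rigidity.** If $E$ is hyperbolic, its isometry group is finite and maps isomorphically to $\operatorname{Out}(\pi_1E)$ (Mostow–Prasad). In particular, the diffeomorphisms of $E$ induce only finitely many automorphisms of $H_1(\partial E)$. If $E$ is closed, every diffeomorphism of $E$ is isotopic to an isometry [GMT].

**(T4) Hyperbolic Dehn surgery** [Th1]; see also [Ko, DHL]. Let $E$ be hyperbolic. Let $E(q)$, $q=1,2,\dots$, be Dehn fillings along a fixed set of boundary tori, with pairwise distinct slopes on each torus. For large $q$, the manifold $E(q)$ is hyperbolic and the cores of the filling are isotopic to disjoint geodesics. Their lengths tend to zero, and they are shorter than all other primitive closed geodesics.

Consequently, for large $q$, a nontrivial isometry of $E(q)$ restricts to a nontrivial periodic diffeomorphism of $E$ that permutes the filled tori and their filling slopes.

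**(T5)** There is an asymmetric hyperbolic knot $\kappa\subset S^3$, for example $9_{32}$ [HeW].

**(T6) Gompf** [Go, Theorems 1.2 and 1.5, Remark 2.1(c)]. The manifold $C$ is a Mazur manifold, and no nonzero power of $f$ extends to a diffeomorphism of $C$.

**(T7) Weinstein and Eliashberg** [CE, Chapters 11 and 13]. A Weinstein structure on a compact 4-manifold extends over a 1-handle, and over a 2-handle attached along a Legendrian knot with framing one less than the contact framing. The new contact boundary depends only on the old contact boundary and the attaching data. Every Weinstein domain is Weinstein homotopic to a Stein domain.

## 3. A Brunnian curve on a handlebody

Fix $n\ge1$. Take annuli $P_0,\dots,P_n$, and for $1\le i\le n$ join the outer boundary of $P_{i-1}$ to that of $P_i$ by a band. The result is a disc with $n+1$ holes, which we call $P$. Let $\partial_iP$ be the inner boundary of $P_i$. The group $F=\pi_1P$ is free on loops $x_0,\dots,x_n$ around the holes. Put
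$$\Sigma=\partial(P\times I),\qquad \ell_i=\partial_iP\times\{\tfrac12\}\subset\Sigma .$$

Let $z$ be the core of the solid torus $P_0\times I$, and set
$$G=(P\times I)\setminus\operatorname{int}N(z).$$
Then $G$ is a boundary connected sum of $T^2\times I$ and $n$ solid tori, so
$$\pi_1G=\mathbb Z^2*\langle x_1\rangle*\dots*\langle x_n\rangle .$$
Let $r\colon\pi_1G\to F$ be induced by inclusion. Its kernel is normally generated by the meridian of $z$, which lies in the factor $\mathbb Z^2$.

Let $H$ be the Dehn filling of $G$ along the slope parallel to $\ell_0$, and let $y_0$ be the core of the filling. Thus $H$ is a handlebody consisting of solid tori $U_0,\dots,U_n$ joined in a chain by 1-handles. The solid torus $U_0$ has core $y_0$ and **meridian** $\ell_0$. For $i\ge1$, the curve $\ell_i$ is a **longitude** of $U_i$.

For $i\geq1$, let $G[\ell_i]\subset H[\ell_i]$ be the results of attaching a 3-dimensional 2-handle along $\ell_i$. The manifold $H[\ell_i]$ is a handlebody, and $G[\ell_i]$ is the exterior of $y_0$ in it.

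**Lemma 3.1.** *There is a simple closed curve $u\subset\Sigma$, disjoint from all the $\ell_i$, such that:*

*(a) $u$ bounds a disc in $H$, and bounds a disc in $G[\ell_i]$ for each $i=1,\dots,n$;*

*(b) in $\pi_1G$, the element $u$ is nontrivial, is not a proper power, and lies in no proper free factor.*

*Proof.* Let $P^{(i)}$ be $P$ with $\partial_iP$ capped by a disc $D_i$. In $F'=\pi_1P^{(0)}=\langle x_1,\dots,x_n\rangle$, let
$$\alpha=[\cdots[[x_1,x_2],x_3],\dots,x_n],$$
with $\alpha=x_1$ when $n=1$. This element is nontrivial, and it becomes trivial when any one of $x_1,\dots,x_n$ is killed.

Drag $D_0$ around a loop representing $\alpha$ by an isotopy of $P^{(0)}$ that fixes the boundary and returns $D_0$ identically to itself. Let $\psi\colon P\to P$ be the resulting diffeomorphism. Let $a_0$ be the cocore arc of the band joining $P_0$ to $P_1$, and let $a=\psi(a_0)$. Define
$$u=(a\times\{1\})\cup(\partial a_0\times I)\cup(a_0\times\{0\}).$$
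This is a simple closed curve on $\Sigma$ that misses every $\ell_i$.

We claim that
$$a\text{ is homotopic to }a_0\text{ rel endpoints in }P^{(i)},\quad\text{for each }i=0,\dots,n. \tag{1}$$
For $i=0$, the dragging isotopy is such a homotopy. For $i\ge1$, the loop $\alpha$ is null-homotopic once $\partial_iP$ is capped. The corresponding point-pushing map is then isotopic to the identity, relative to the boundary and the centre of $D_0$. This gives an isotopy from $a$ to $a_0$ missing that centre, and it can be pushed off $D_0$.

(a) The disc $a_0\times I$ lies in $G$. For $i\ge1$, the manifold $G[\ell_i]$ contains $P^{(i)}\times\{1\}$, so $u$ is null-homotopic in $G[\ell_i]$ by (1). Since $\ell_0$ is null-homotopic in $H$, the inclusion $P\times\{1\}\to H$ extends to a map of $P^{(0)}$. So $u$ is also null-homotopic in $H$. Dehn's lemma gives embedded discs.

(b) Base $P$ at an endpoint of $a_0$. With a suitable orientation, $r(u)=\psi_*(x_0)x_0^{-1}$. Let $b$ be the arc from the base point to $\partial_0P$ used to define $x_0$. Then $\psi_*(x_0)=wx_0w^{-1}$, where $w=\psi(b)b^{-1}$. By the definition of $\psi$, the image of $w$ in $F'$ is $\alpha$, with base points identified along $b$. Hence
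$$r(u)=wx_0w^{-1}x_0^{-1}.$$

The kernel $\mathcal N$ of $F\to F'$ is free on the elements $gx_0g^{-1}$, $g\in F'$. Its abelianization is therefore $\mathbb Z[F']$. There $r(u)$ becomes $\alpha-1$, which is nonzero and indivisible. If $r(u)=v^p$, then $v\in\mathcal N$ because $F'$ is torsion-free, and so $p=\pm1$. Thus $r(u)$, and hence $u$, is nontrivial and not a proper power.

Suppose that $\pi_1G=A*B$, with both factors nontrivial and $u\in A$. By the Kurosh theorem, $\mathbb Z^2$ is conjugate into one factor. It follows that $F=r(A)*r(B)$. Both of these factors are nontrivial, since one contains a conjugate of $x_0$ and the other is isomorphic to $A$ or $B$. So $A'=r(A)$ is a free factor of $F$ of rank $d\le n$.

The $d$-dimensional subspace $H_1(A';\mathbb Q)\subset H_1(F;\mathbb Q)$ misses some $x_i$. It therefore injects into $H_1(F/\langle\!\langle x_i\rangle\!\rangle;\mathbb Q)$. Hence the image of $A'$ in the free group $F/\langle\!\langle x_i\rangle\!\rangle$ is free of rank exactly $d$. Free groups of finite rank are Hopfian, so $A'$ injects into $F/\langle\!\langle x_i\rangle\!\rangle$. But by (1), the nontrivial element $r(u)\in A'$ dies in this quotient. This is a contradiction. ∎

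From now on, push $u$ slightly into the interior of $G$ and give it the framing induced by $\Sigma$. Let $G_u=G\setminus\operatorname{int}N(u)$.

**Lemma 3.2.** *The manifold $G_u$ is irreducible, its boundary is incompressible, and every incompressible torus in it is boundary parallel.*

*Proof.* The manifold $G_u$ is obtained by gluing $T^2\times I$ to $G$. The gluing identifies an essential annulus in $T^2\times\{0\}$ with a neighbourhood in $\Sigma$ of the original curve $u$. Both pieces are irreducible and the annulus is $\pi_1$-injective in both. So $G_u$ is irreducible, and
$$\pi_1G_u=\pi_1G*_{\langle u\rangle}\pi_1(\partial N(u)). \tag{2}$$

Suppose this group is a nontrivial free product, and let it act on the corresponding Bass–Serre tree. The subgroup $\pi_1(\partial N(u))\cong\mathbb Z^2$ fixes a vertex. The stabilizer of that vertex in $\pi_1G$ is a free factor of $\pi_1G$ containing $u$. By Lemma 3.1(b) it is all of $\pi_1G$. So the whole group fixes the vertex, a contradiction. Thus $\pi_1G_u$ is freely indecomposable and noncyclic, and $\partial G_u$ is incompressible.

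In the torsion-free free product $\pi_1G$, the element $u$ is not conjugate into a factor and is not a proper power. Hence $\langle u\rangle$ is malnormal in $\pi_1G$. So, in the Bass–Serre tree of (2), no nontrivial element fixes two edges that meet at a vertex of type $\pi_1G$. In particular, no nontrivial element fixes a line pointwise.

An action of $\mathbb Z^2$ on this tree either fixes a vertex or preserves a line. In the second case the action on the line has nontrivial kernel, which we have just excluded. So every $\mathbb Z^2$ subgroup is conjugate into one of the two vertex groups in (2). By the Kurosh theorem, it is then conjugate into $\pi_1(\partial N(z))$ or $\pi_1(\partial N(u))$. Every incompressible torus is therefore homotopic into the boundary, and hence boundary parallel [Wa, §5]. ∎

**Lemma 3.3.** *Let $H^p$ be the result of $1/p$ surgery on $u\subset H$, where $p\in\mathbb Z$. There is a diffeomorphism $\tau\colon H^p\to H$, equal to the identity near $\Sigma$, such that $\tau(y_0)$ is homotopic to $y_0$ in $H$ and is isotopic to $y_0$ in $H[\ell_i]$ for each $i=1,\dots,n$.*

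*Proof.* By Lemma 3.1(a), $u$ bounds a disc in the interior of $H$, and this disc induces the given framing. Twisting along it gives a diffeomorphism $\tau\colon H^p\to H$ that is the identity outside a ball. The loops $\tau(y_0)$ and $y_0$ agree outside that ball, so they are homotopic.

Now fix $i\geq1$. Twisting along a disc bounded by $u$ in $G[\ell_i]$ gives a second diffeomorphism $\tau_i\colon H^p[\ell_i]\to H[\ell_i]$. It is the identity near the boundary and on $y_0$.

Extend $\tau$ by the identity over the 2-handle. Then $\tau\tau_i^{-1}$ is a diffeomorphism of the handlebody $H[\ell_i]$ that is the identity on the boundary. Every such diffeomorphism is isotopic to the identity, and this one carries $y_0$ to $\tau(y_0)$. ∎

## 4. A knot that is standard after each of $n$ surgeries

Let $E_\kappa$ be the exterior of the knot $\kappa$ from (T5).

**Lemma 4.1.** *Let $Z=Z_0\#E_\kappa$ be an interior connected sum, where $Z_0$ is a compact connected 3-manifold. Any periodic diffeomorphism $g$ of $Z$ that preserves $T=\partial E_\kappa$ is the identity.*

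*Proof.* Write $\pi=\pi_1E_\kappa$ and $\Lambda=\pi_1T$, so that $\Lambda\subset\pi\subset\pi_1Z=\pi_1Z_0*\pi$. In the universal cover of $Z$, let $\tilde T$ be the lift of $T$ with stabilizer $\Lambda$. Choose a lift $\tilde g$ of $g$ that preserves $\tilde T$. Then $\tilde g$ normalizes $\Lambda$.

The group $\tilde g\pi\tilde g^{-1}$ is freely indecomposable and noncyclic, so it lies in a conjugate of one of the two free factors. It contains $\Lambda$, so it lies in $\pi$. The same holds for $\tilde g^{-1}$, and therefore $\tilde g$ normalizes $\pi$.

Since $\operatorname{Out}(\pi)=1$, the element $\tilde g$ acts on $\pi$ as conjugation by some $\eta\in\pi$. This $\eta$ normalizes the cusp subgroup $\Lambda$, so $\eta\in\Lambda$. After replacing $\tilde g$ by $\eta^{-1}\tilde g$, we may assume that $\tilde g$ preserves $\tilde T$ and centralizes $\pi$. If $g$ has order $p$, then $\tilde g^p$ lies in $\Lambda$ and is central in $\pi$. Hence $\tilde g^p=1$.

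Give $T$ a $g$-invariant flat metric. Then $\tilde g|_{\tilde T}$ is a Euclidean isometry commuting with a lattice, so it is a translation. It has finite order, so it is the identity. Thus $g$ fixes the boundary component $T$ pointwise. As $g$ is an isometry of some metric on the connected manifold $Z$, it is the identity. ∎

Let $Y$ be closed and connected. Form $M=Y\#(S^1\times S^2)$ using a ball $B_0\subset Y$, and let $y_0=S^1\times\mathrm{pt}$ lie in the second summand.

**Proposition 4.2.** *Let $\gamma_1,\dots,\gamma_n$ be framed knots in $Y$. There are framed knots $\gamma_i'\subset Y\setminus B_0$, with $\gamma_i'$ isotopic to $\gamma_i$ in $Y$, and a knot $y\subset M\setminus\bigcup_i\gamma_i'$, such that:*

*(i) $y$ is homotopic to $y_0$ in $M$;*

*(ii) $y$ is isotopic to $y_0$ in $M(\gamma_i')$ for each $i$;*

*(iii) the exterior of $y$ in $M$ is hyperbolic and asymmetric.*

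*Proof.* **Step 1: a five-component link.** Isotope the $\gamma_i$ to be disjoint from each other and from $B_0$. Let $U_0,U_1,\dots,U_n$ be disjoint thin tubular neighbourhoods of $y_0,\gamma_1,\dots,\gamma_n$.

In a ball disjoint from these, place a copy of $\kappa$ with tubular neighbourhood $U=S^1\times D^2$. Let $c_j=S^1\times\{p_j\}$, for $j=1,2,3$, be three parallel copies of $\kappa$ in $\operatorname{int}U$, with the product framing.

Apply (T1) to the complement in $M$ of the interiors of $U_0,\dots,U_n$ and $N(c_1),N(c_2),N(c_3)$. Use $n$ arcs, the $i$th of which joins $\partial U_{i-1}$ to $\partial U_i$. Let $Q$ be the exterior of the resulting arcs.

The union of the $U_i$ with neighbourhoods of these arcs is a handlebody. Identify it with the handlebody $H$ of §3, so that the two meanings of $y_0$ agree and so that $\ell_i$ is the framing curve of $\gamma_i$ for $i\ge1$. Then
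$$E=Q\cup_\Sigma G_u$$
is the exterior in $M$ of the link $y_0\cup u\cup c_1\cup c_2\cup c_3$.

Let $\gamma_i'$ be $\ell_i$ pushed slightly out of $H$, with the surface framing. As a framed knot in $Y$, it is isotopic to $\gamma_i$. The pushing annulus and a meridian disc of the surgery torus form a disc bounded by $\ell_i$. This gives an embedding
$$H[\ell_i]\subset M(\gamma_i')\setminus(c_1\cup c_2\cup c_3). \tag{3}$$

**Step 2: $E$ is hyperbolic.** By (T1) and Lemma 3.2, both $Q$ and $G_u$ are irreducible, and $\Sigma$ is incompressible in both. So $E$ is irreducible and $\Sigma$ is incompressible in $E$.

Let $T\subset E$ be an incompressible torus, isotoped to meet $\Sigma$ in as few circles as possible. These circles are essential on both surfaces. If there are any, then $T\cap Q$ consists of incompressible annuli, which are parallel into $\Sigma$ by (T1). Pushing an outermost one across $\Sigma$ would reduce the number of circles. So $T$ lies in $Q$ or in $G_u$, and is parallel to a boundary torus of $E$.

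In a Seifert fibred space with nonempty boundary, closed two-sided incompressible surfaces are tori. Since $\Sigma$ has genus $n+1\ge2$, the manifold $E$ is not Seifert fibred. By (T2), it is hyperbolic.

**Step 3: Dehn filling.** Write $c_0=u$. For $0\le j\le3$, let $\mu_j$ and $\lambda_j$ be the meridian and framing curve of $c_j$. For $j\geq1$, orient them using the product structure of $U$. Put
$$(e_0,e_1,e_2,e_3)=(4,1,2,-3).$$
What matters is that the numbers $|e_j|$ are distinct and nonzero, and that $e_1+e_2+e_3=0$. For $q\ge1$, let $E(q)$ be the filling of $E$ along the four slopes $\mu_j+e_jq\lambda_j$. We show that $E(q)$ is the exterior of a knot $y$ satisfying (i) and (ii).

Let $M^q$ be the result of performing only the surgeries on $c_1,c_2,c_3$. Let $\Delta$ be $D^2$ with small open discs around $p_1,p_2,p_3$ removed. Since $e_1+e_2+e_3=0$, there is a map $\chi\colon\Delta\to S^1$ that is zero near $\partial D^2$ and has degree $-e_jq$ around $p_j$. The diffeomorphism
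$$(\theta,x)\mapsto(\theta+\chi(x),x)$$
of $S^1\times\Delta$ sends $\mu_j+e_jq\lambda_j$ to $\mu_j$. It therefore extends to a diffeomorphism $\Theta\colon M^q\to M$ that is the identity outside $U$. In particular, $\Theta$ fixes $y_0$ and induces diffeomorphisms $M^q(\gamma_i')\to M(\gamma_i')$.

We still have $H\subset M^q$, and by (3) we have $H[\ell_i]\subset M^q(\gamma_i')$. Take $\tau$ from Lemma 3.3 with $p=4q$, and define
$$y=\Theta(\tau(y_0)).$$
This knot misses the $\gamma_i'$, and its exterior is $E(q)$. Applying $\Theta$ to the homotopy and the isotopies of Lemma 3.3 gives (i) and (ii).

**Step 4: asymmetry.** By (T4), $E(q)$ is hyperbolic for large $q$. Suppose that it has a nontrivial isometry for infinitely many $q$. By (T4), we obtain nontrivial periodic diffeomorphisms $g_q$ of $E$ satisfying
$$(g_q)_*(\mu_j+e_jq\lambda_j)=\epsilon_j\,(\mu_{\sigma(j)}+e_{\sigma(j)}q\lambda_{\sigma(j)})\qquad(0\le j\le3),$$
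where $\sigma$ is a permutation and $\epsilon_j=\pm1$.

By (T3), there are two distinct values $q,q'$ for which the automorphism $g_*$ of $H_1(\partial E)$, the permutation and the signs all coincide. Comparing the two sets of equations gives
$$e_j\,g_*\lambda_j=\epsilon_je_{\sigma(j)}\lambda_{\sigma(j)},\qquad g_*\mu_j=\epsilon_j\mu_{\sigma(j)}.$$
The classes $g_*\lambda_j$ and $\lambda_{\sigma(j)}$ are primitive. So $|e_j|=|e_{\sigma(j)}|$, and $\sigma$ is the identity. Thus $g_q$ preserves each torus $\partial N(c_j)$ and acts on its first homology by $\pm1$.

In an invariant flat structure on such a torus, $g_q$ has the form $x\mapsto\pm x+x'$ with $x'$ constant. It therefore extends periodically over any filling solid torus. Fill $c_0,c_2,c_3$ back in along their meridians. We obtain a nontrivial periodic diffeomorphism of
$$M\setminus\operatorname{int}N(y_0\cup c_1)=\bigl(M\setminus\operatorname{int}N(y_0)\bigr)\#E_\kappa$$
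that preserves $\partial E_\kappa$. This contradicts Lemma 4.1. So (iii) holds for all large $q$. ∎

## 5. Proof of Theorem C

Write $X_i=Z_i\cup h_i$. Let $\gamma_i\subset Y$ be the belt circle of $h_i$, framed by the cocore, so that $Y(\gamma_i)=\partial Z_i$. Take $\gamma_i'$ and $y$ from Proposition 4.2.

Attach a 1-handle $h^1$ to $Y\times I$ with both feet in $B_0\times\{1\}$. The upper boundary becomes $M$, and $y_0$ meets the belt sphere of $h^1$ once. Attach a 2-handle $h^2$ along $y$. This gives the cobordism $V$ from $Y$ to $Y'$.

**Part 1.** Since $y$ is homotopic to $y_0$, the two handles cancel up to homotopy. So $Y\to V$ is a homotopy equivalence.

The manifold $Y'$ is a Dehn filling of the exterior $E_y$ of $y$. By (T4), for all but finitely many framings, $Y'$ is hyperbolic and each of its isometries restricts to a diffeomorphism of $E_y$. Since $E_y$ is asymmetric, this restriction is trivial in $\operatorname{Out}(\pi_1E_y)$. The isometry is therefore trivial in $\operatorname{Out}(\pi_1Y')$, and by (T3) it is the identity. So $Y'$ is asymmetric. By (T3) again, every diffeomorphism of $Y'$ is isotopic to the identity.

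Along any sequence of distinct framings, the length of the shortest closed geodesic in $Y'$ tends to zero. This proves the last sentence of the theorem.

**Part 2.** We first show that $D=V\cup_{Y'}(-V)$ is a product cobordism, by Mazur's classical argument.

The 5-manifold $V\times I$ is obtained from $Y\times I\times I$ by attaching a 1-handle and a 2-handle. The attaching circle $y\times\{\frac12\}$ is homotopic to $y_0\times\{\frac12\}$ in the 4-manifold $M\times(0,1)$. Homotopic circles in a 4-manifold are isotopic, so the two handles cancel. Hence $V\times I\cong Y\times I\times I$, relative to $Y\times\{0\}\times I$. The rest of the boundary of $V\times I$ is $D$. So there is a diffeomorphism $D\cong Y\times I$ that is the identity on the incoming end.

Now let $\Phi\colon X\cup V\to X'\cup V$ be any diffeomorphism. By Part 1, we can isotope $\Phi$ to be the identity on $Y'$. Extend it by the identity over $-V$. This gives a diffeomorphism $X\cup D\to X'\cup D$ that is the identity on the boundary.

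Using the same product structure on $D$ on both sides, we obtain a diffeomorphism $X\cup(Y\times I)\to X'\cup(Y\times I)$ that is the identity on $Y\times\{1\}$. Thus $X$ and $X'$ are diffeomorphic rel boundary. The converse is immediate.

**Part 3.** Fix $i$. Since $\gamma_i'$ is isotopic to $\gamma_i$ as a framed knot, we may move the decomposition $X_i=Z_i\cup h_i$ so that $h_i\cap Y$ is a thin tubular neighbourhood of $\gamma_i'$.

This neighbourhood misses $B_0$ and $y$. So $h^1$ and $h^2$ are attached away from $h_i$, and we may reorder the handles:
$$X_i\cup V\cong(Z_i\cup h^1\cup h^2)\cup h_i .$$
Here $h^2$ is attached along $y\subset\partial(Z_i\cup h^1)=M(\gamma_i')$. By Proposition 4.2(ii), $y$ is isotopic to $y_0$ in this manifold. Hence $h^2$ cancels $h^1$, whatever its framing, and $Z_i\cup h^1\cup h^2\cong Z_i$. So $X_i\cup V$ is obtained from $Z_i$ by attaching one 2-handle. ∎

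## 6. Proof of Proposition D

We first put a Weinstein structure on $[-1,1]\times\Omega$. The construction is the Thurston-type argument used for fibrations over bordered surfaces in [BV] and its appendix. We give it in full because we need an explicit contact form.

**A fibrewise subharmonic function.** The figure-eight knot is fibred. Let $\theta\colon\Omega\to\mathbb R/2\pi\mathbb Z$ be the fibration. Choose coordinates $(s,\varphi,\theta)\in[-1,0]\times(\mathbb R/2\pi\mathbb Z)^2$ on a collar of $\partial\Omega=\{s=0\}$, so that the $\varphi$-circles are longitudes and the $\theta$-circles are meridians. Choose a smooth family $j$ of complex structures on the fibres, with $j\partial_s=\partial_\varphi$ on the collar.

We construct a function $h\colon\Omega\to\mathbb R$ that is strictly subharmonic on each fibre and equals $e^s$ near $\partial\Omega$. On one fibre, take any smooth strictly subharmonic function $h_0$. For small $\varepsilon>0$, the function $\frac12+\varepsilon h_0$ is greater than $e^s$ near $s=-1$ and less than $e^s$ near $s=0$. Take a regularized maximum of these two functions on the collar, and extend it by $\frac12+\varepsilon h_0$.

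In a local trivialization compatible with the collar, the same function works on nearby fibres. A partition of unity in $\theta$ then gives $h$. By the maximum principle, $h<1$ on $\operatorname{int}\Omega$.

**The Weinstein structure.** Choose a vector field $v$ on $\Omega$ with $d\theta(v)=1$ and with $v=\partial_\theta$ on the collar. On $\mathbb R_t\times\Omega$, define an almost complex structure $J$ by $J=j$ on the fibres and $J\partial_t=v$. For a constant $L>0$, put
$$\Psi=h+\tfrac12Lt^2,\qquad \lambda=-d\Psi\circ J=-dh\circ J+Lt\,d\theta .$$
For a tangent vector $w$ we have
$$d\lambda(w,Jw)=q_0(w)+L\bigl(dt(w)^2+d\theta(w)^2\bigr).$$
Here $q_0$ is a quadratic form, independent of $t$ and $L$, which is positive definite on the fibre directions $\ker dt\cap\ker d\theta$. Since $\Omega$ is compact, the right-hand side is positive definite for large $L$. Fix such an $L$. Then $d\lambda$ is a symplectic form taming $J$.

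The number $1$ is a regular value of $\Psi$, and the domain $X_0=\{\Psi\le1\}$ is $[-1,1]\times\Omega$ with its corners rounded. Make a $C^2$-small perturbation of $\Psi$ in the interior of $X_0$ so that it is Morse, and keep $\lambda=-d\Psi\circ J$. The form $d\lambda$ still tames $J$. The Liouville field $\zeta$ satisfies
$$d\Psi(\zeta)=\lambda(J\zeta)=d\lambda(\zeta,J\zeta)\ge c\,|\zeta|^2$$
for some $c>0$, and $|\zeta|$ is comparable to $|d\Psi|$. So $\zeta$ is gradient-like for $\Psi$, and $X_0$ is a Weinstein domain.

**The 2-handle.** Near the torus $\{0\}\times\partial\Omega$, the boundary $\partial X_0$ is given by $e^s=1-\frac12Lt^2$. It has coordinates $(t,\varphi,\theta)$ with $|t|<\delta$, for some $\delta>0$, and the contact form there is
$$\beta=A(t)\,d\varphi+B(t)\,d\theta,\qquad A=1-\tfrac12Lt^2,\quad B=Lt .$$

The meridian $\{t=0,\ \varphi=0\}$ is Legendrian. Its contact framing is given by $\partial_t$. This agrees with the framing given by $\partial_\varphi$, which is the 0-framing.

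Attach a Weinstein 2-handle along this meridian, inside the region $|t|<\delta/3$. Its framing is $-1$, so the resulting Weinstein domain is $C$. In this description, $f$ is isotopic to a longitudinal torus twist supported in the region $-\delta<t<-\delta/2$.

**The contactomorphism.** The functions $A$ and $B$ are linearly independent on $(-\delta,-\delta/2)$. So there is a smooth function $\rho$, compactly supported in this interval, with $\int\rho B=2\pi$ and $\int\rho A=0$. Define
$$f'(t,\varphi,\theta)=\Bigl(t,\ \varphi+\int_{-\delta}^t\rho B,\ \theta-\int_{-\delta}^t\rho A\Bigr).$$
This map is the identity near both ends of the interval, so it extends by the identity to $\partial C$. Moreover,
$$f'^*\beta=\beta+(A\rho B-B\rho A)\,dt=\beta .$$
Linear interpolation of the two shift functions gives an isotopy from $f'$ to the longitudinal twist. So $f$ is isotopic to the contactomorphism $f'$ or to its inverse, depending on the orientation of the longitude. ∎

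## 7. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* Let $(Y_0,\xi_0)$ be the contact boundary of $C$ given by Proposition D. After an isotopy, we may assume that $f$ is a contactomorphism.

For $k\in\mathbb Z$, let $C_k$ be the manifold $C$ with its boundary identified with $Y_0$ by $f^k$. Each $C_k$ is a Weinstein filling of $(Y_0,\xi_0)$. By (T6), each is obtained from $S^1\times B^3$ by attaching one 2-handle, and no two are diffeomorphic rel boundary.

Apply Theorem C to $C_1,\dots,C_n$, with every $Z_i=S^1\times B^3$. This gives a knot $y\subset Y_0\#(S^1\times S^2)$. Attach the 1-handle of $V$ as a Weinstein handle, and isotope $y$ to be Legendrian. By stabilizing $y$, we can realize every sufficiently negative framing as one less than the contact framing. Choose such a framing outside the finite exceptional set of Theorem C.

Let $(Y,\xi)$ be the resulting outgoing contact boundary of $V$, and put
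$$W_k=C_k\cup_{Y_0}V\qquad(k\in\mathbb Z).$$
By Theorem C(1), each $W_k$ is contractible, so $Y$ is an integral homology sphere. We now check the four assertions.

1. By Freedman [Fr], $f$ extends to a homeomorphism of $C$. So the $C_k$ are homeomorphic rel boundary, and the $W_k$ are homeomorphic. Theorem C(2) applies to all fillings of $Y_0$, so it shows that no two of the $W_k$, $k\in\mathbb Z$, are diffeomorphic.

2. By Theorem C(3), each of $W_1,\dots,W_n$ is obtained from $S^1\times B^3$ by attaching one 2-handle. These manifolds are contractible, so they are Mazur manifolds. Every $W_k$ is obtained from the Mazur manifold $C$ by attaching one further 1-handle and one further 2-handle.

3. Each $W_k$ is obtained from a Weinstein filling of $(Y_0,\xi_0)$ by attaching Weinstein handles along the same attaching data. By (T7), each is a Stein filling of $(Y,\xi)$.

4. This follows from Theorem C(1) and (T3).

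Infinitely many framings were available, so infinitely many different manifolds $Y$ occur. ∎

*Proof of Corollary B.* We argue as in [HMP]. For $1\le i\le n$, let $K_i\subset Y$ be the belt circle of the 2-handle in a Mazur decomposition of $W_i$. Surgery on $K_i$ with the cocore framing gives $S^1\times S^2$. For homological reasons this framing is the Seifert framing.

A diffeomorphism of $Y$ taking $K_i$ to $K_j$ preserves Seifert framings. It therefore extends over collars of the boundaries of $W_i$ and $W_j$ together with their 2-handles. What remains on each side is $S^1\times B^3$, and every diffeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$ [LP]. Hence $W_i\cong W_j$, and so $i=j$. ∎
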